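# Pathwise Solutions to the Stochastic Korteweg-de Vries Equation with Multiplicative Space-Time White Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Korteweg-de Vries equation on the line driven by a multiplicative noise that is white in both time and space. When the noise coefficient is Lipschitz and decays in space, we prove that the regularized equations converge to a global pathwise solution, which is unique in a natural class. Linear coefficients are allowed, and the data belong to $H^{-1}$ with one-sided decay. For bounded coefficients we remove the spatial decay and solve the translation-invariant equation on a deterministic time interval. The proofs use the smoothing produced by an increasing weight, after the Miura transformation has turned the white noise into a Hilbert-Schmidt noise.

**Keywords:** Korteweg-de Vries equation, space-time white noise, multiplicative noise, Miura transformation, local smoothing.

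## 1 Introduction

We consider the stochastic Korteweg-de Vries (KdV) equation
$$du+(u_{xxx}-6uu_x)\,dt=\sigma(x,u)\,dW(t),\qquad u(0)=u_0,\qquad x\in\mathbb R,\tag{1.1}$$
where $dW/dt$ is space-time white noise and the product is taken in the Itô sense. The right-hand side models a random medium with negligible correlation length.

For additive noise, (1.1) was solved in $H^1$ in [BD98] and in $L^2$ in [BDT99]. The latter work also gives local solutions for white noise multiplied by a function in $L^2(\mathbb R)$. Additive white noise on the circle is treated in [Oh09] and [OQS24].

For multiplicative noise, global solutions in $L^2$ and $H^1$ were obtained in [BD07], for a homogeneous noise smoothed by convolution. The recent works [CG26] and [CDGG26] also take place in $H^s$ with $s\ge0$, and [CGLLO26], on the modulated equation on the circle, regularizes the white noise in space. As far as we know, no existence result for (1.1), even local in time, was available for a state-dependent coefficient and a noise that is white in space.

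The obstacle is that multiplication by a nonzero function is not Hilbert-Schmidt on $L^2$. The $L^2$ energy therefore has an infinite Itô correction, and the noise is square summable only in $H^s$ with $s<-1/2$. In those spaces $\sigma(x,u)$ has no meaning.

In the present article we obtain two results.

- If the Lipschitz constant of $\sigma(x,\cdot)$ is $O(1/|x|)$, then (1.1) has a unique global admissible solution (Theorem 4.1). This covers $\chi(x)u\,dW$ for any bounded $\chi$ with compact support.
- If $\sigma=\sigma(u)$ is bounded and Lipschitz with $\sigma(0)=0$, as for $\sin u\,dW$, then the equation with noise on the whole line has a canonical solution up to time $c/\sup|\sigma|$ (Theorem 5.1).

Our starting point is the method of Glatt-Holtz, Temam and Wang [GTW13] for the stochastic Zakharov-Kuznetsov equation in a bounded domain. They use an increasing weight, as in Kato [Ka83], to gain one derivative. They then regard the difference of two rough solutions as a solution of the linear equation, derive a weighted energy inequality for it, and conclude by a stochastic Gronwall lemma started at time zero. Their noise is Hilbert-Schmidt in $L^2$.

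We apply this scheme to the Miura preimage $w$ of $u$ at a large spectral level $\kappa$. The noise acting on $w$ is Hilbert-Schmidt, but it depends on $w_x$. That is exactly the derivative gained from the weight, and it comes with a small factor $1/\kappa$. The transformation is due to Miura [Mi68]. Its deterministic use at the level of $H^{-1}$, together with local smoothing, goes back to [KPST05] and [BK15]; see also [KV19].

One new point is the global bound for coefficients of linear growth. The weighted estimate alone gives a growth rate of order $\kappa$, and $\kappa$ must increase with the solution, so this does not exclude explosion. We use in addition that the flux of $\int u\,dx$ has a sign. It follows that each passage from $\kappa$ to $16\kappa$ takes a fixed time with probability at least one half (Lemma 3.3). The summation over levels follows an idea of Mueller [Mu91].

A second point is that we have no uniform bound for the solution at spatial infinity. We show that the growth of the difference caused by $[-R,R]$ is dominated by the exponentially small influence of the exterior (Proposition 4.1). Related deterministic weighted arguments appear in [GT89] and [CKV24]. Our estimate is explicit in $\kappa$, which allows us to remove the localization of the noise.

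Section 2 gives the assumptions and the definition of solutions. Section 3 contains the estimates for the regularized equation. In Section 4 we pass to the limit and prove uniqueness, and in Section 5 we treat the noise on the whole line. The Appendix collects the auxiliary lemmas.

## 2 Stochastic KdV equation

### 2.1 Stochastic framework

We fix a stochastic basis satisfying the usual conditions and a cylindrical Wiener process $W=\sum_iW_ie_i$ on $L^2(\mathbb R)$; see [DZ92]. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of $L^2(\mathbb R)$, and $\langle x\rangle=(1+x^2)^{1/2}$. Integrals without limits are over $x\in\mathbb R$. The letter $C$ denotes absolute constants, and other dependences are shown by subscripts.

For $\kappa\ge1$ we use the following equivalent norm on $H^{-1}$:
$$\|f\|_{(\kappa)}=\|(\partial_x+2\kappa)^{-1}f\|.$$
It decreases to zero as $\kappa\to\infty$, uniformly on compact subsets of $H^{-1}$. A positive function $m$ is called *$\gamma$-moderate* if $|m'|\le\gamma m$.

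### 2.2 Conditions imposed on $\sigma$ and $u_0$

We assume that $\sigma$ is measurable and that
$$|\sigma(x,a)-\sigma(x,a')|\le\min\big(K,\,K_1\langle x\rangle^{-1}\big)\,|a-a'|.\tag{2.1}$$
Setting $\sigma_0=\sigma(\cdot,0)$, we assume that $u_0$ is deterministic and that, for some $\lambda\in(0,1/2]$,
$$(1+e^{\lambda x})\sigma_0\in L^2,\qquad u_0\in H^{-1},\qquad e^{\lambda x}u_0\in H^{-1}.\tag{2.2}$$
For a solution $u$ we write
$$g=\sigma(\cdot,u),\qquad Y(t)=\int_0^t\|g\|^2ds,\qquad \tau_\kappa=\inf\{t:\|u(t)\|_{(\kappa)}^2\ge\kappa/8\}.$$
We also set $\omega(x)=\langle x\rangle^{-2}+e^{2\lambda x}$.

### 2.3 Definition of solutions

By Lemma 6.1, every $u$ with $\|u\|_{(\kappa)}<\frac38\sqrt\kappa$ can be written uniquely as
$$u=w_x+2\kappa w+w^2,\qquad \|w\|^2\le\kappa/4.\tag{2.3}$$
We write $w=\Phi_\kappa(u)$ and $T_w=(\partial_x+2\kappa+2w)^{-1}$.

For $0<\epsilon\le1$, let $J_\epsilon$ be the convolution with any smooth probability density supported in $[-\epsilon,\epsilon]$, and let $J_0$ be the identity. Define
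$$Bh=T_wJ_\epsilon(gh),\qquad b(x)=\sum_i(Be_i)(x)^2 .$$
The Itô formula for $\Phi_\kappa$ leads to the stochastic Gardner equation
$$dw+w_{xxx}\,dt=\big[(2w^3+6\kappa w^2)_x-T_wb\big]dt+B\,dW.\tag{2.4}$$

**Definition 2.1.** An adapted process $u$ is a *global pathwise solution* of (1.1) if, almost surely and for every $T$,
$$u\in\mathcal C([0,T];H^{-1}),\qquad e^{\lambda x}u\in L^\infty(0,T;H^{-1}),\qquad\int_0^T\!\!\int\omega u^2<\infty,\tag{2.5}$$
and if for all $\zeta\in C_c^\infty(\mathbb R)$ and $t\ge0$,
$$(u(t),\zeta)=(u_0,\zeta)+\int_0^t\big[(u,\zeta''')-3(u^2,\zeta')\big]ds+\int_0^t(\sigma(\cdot,u)\zeta,dW).\tag{2.6}$$
It is *admissible* if, for each $\kappa$ with $\tau_\kappa>0$, the process $w=\Phi_\kappa(u)$ satisfies (2.4) with $\epsilon=0$ on $[0,\tau_\kappa]$, in the sense of distributions.

Admissibility says that the chain rule holds for the change of unknown (2.3). The Green solutions of [Ou26] rest on a requirement of the same kind for the deterministic equation.

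## 3 Regularized stochastic KdV equation

For $0<\epsilon\le1$ we consider
$$du^\epsilon+(u^\epsilon_{xxx}-6u^\epsilon u^\epsilon_x)\,dt=J_\epsilon\big(\sigma(\cdot,u^\epsilon)\,dW\big),\qquad u^\epsilon(0)=J_\epsilon u_0.\tag{3.1}$$
We drop the index $\epsilon$ when no confusion can arise.

### 3.1 Pathwise solutions

**Lemma 3.1.** *Equation (3.1) has a unique solution with paths in $\mathcal C([0,\infty);H^3)$, and $\mathbb E\sup_{t\le T}\|u\|^2<\infty$ for every $T$. Moreover:*

*(i) $w=\Phi_\kappa(u)$ satisfies (2.4) between any two stopping times between which $\|u\|_{(\kappa)}<\frac38\sqrt\kappa$.*

*(ii) If $\gamma>0$, $e^{\gamma x/2}u_0\in H^{-1}$ and $e^{\gamma x/2}\sigma_0\in L^2$, then $e^{\gamma x/2}u\in L^\infty(0,T;L^2)$ almost surely.*

**Proof.** Given $z\in\mathcal C([0,T];H^6)$ with $z(0)=0$, consider
$$y_t+y_{xxx}-6yy_x=6(zy)_x+6zz_x-z_{xxx},\qquad y(0)=J_\epsilon u_0.$$
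The classical energy method [BS75, Ka83] gives a local solution in $H^3$. The right-hand side is affine in $y$ with smooth coefficients. Hence the first three conserved quantities of KdV bound $y$ successively in $L^2$, $H^1$ and $H^2$, and $y$ is global. The $L^2$ estimate for differences shows that the nonanticipating map $z\mapsto u[z]=y+z$ is Lipschitz on bounded sets, with values in $\mathcal C([0,T];L^2)$.

The map $u\mapsto J_\epsilon(\sigma(\cdot,u)\,\cdot)$ is Lipschitz from $L^2$ to the Hilbert-Schmidt operators from $L^2$ to $H^6$. Therefore
$$z(t)=\int_0^tJ_\epsilon\big(\sigma(\cdot,u[z])\,dW\big)$$
has a unique maximal solution. The Itô formula for $\|u\|^2$ and the Burkholder-Davis-Gundy inequality give the moment bound, which excludes explosion.

For (i), we apply the Itô formula to $\Phi_\kappa$, using Lemma 6.1(i) and Miura's identity
$$u_{xxx}-6uu_x=(\partial_x+2\kappa+2w)\big(w_{xxx}-(2w^3+6\kappa w^2)_x\big).$$

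For (ii), take $\varphi=e^{\gamma x}/(1+e^{\gamma x}/n)$. The drift of $\int\varphi u^2$ is at most
$$C_{\gamma,J_\epsilon,K}\Big[(1+\|u\|_{L^\infty})\int\varphi u^2+\int e^{\gamma x}\sigma_0^2\Big],$$
uniformly in $n$. We apply Lemma 6.4 and let $n\to\infty$. ∎

### 3.2 Weighted energy inequality

In this subsection $u$ is either a regularized solution or an admissible solution; in the second case we put $\epsilon=0$. We work on a time interval on which $\|u\|^2_{(\kappa)}\le\kappa/8$.

A *weight* is a smooth $\min(\kappa,1/\epsilon)$-moderate function $\varphi$ such that $\varphi,\varphi',\varphi'',\varphi'''$ are bounded by a multiple of $m$. Here $m=\omega$ in the admissible case. In the regularized case $m=1+e^{\gamma x}$, with $\gamma\le\min(\kappa,1/\epsilon)$ as in Lemma 3.1(ii).

**Lemma 3.2.** *For every weight $\varphi$, with $dM_\varphi=2(\varphi w,B\,dW)$,*
$$d\!\int\!\varphi w^2+\int\!\varphi'(3w_x^2+3w^4+8\kappa w^3)\,dt=\int\!\big(\varphi'''w^2+\varphi b-2\varphi w\,T_wb\big)\,dt+dM_\varphi.\tag{3.2}$$
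*If $\varphi'\ge0$, then*
$$d\!\int\!\varphi w^2+\frac13\int\!\varphi'u^2\,dt\le\Big[\int(|\varphi'''|+12\kappa^2\varphi')w^2+\frac C\kappa\int\!\varphi g^2\Big]dt+dM_\varphi.\tag{3.3}$$

**Proof.** By (6.2), (6.3) and (6.5), Lemma 6.3 applies to (2.4). Integrating the nonlinear terms by parts gives (3.2). Since $2w^2(w+2\kappa)^2\ge0$ and $u^2\le3(w_x^2+4\kappa^2w^2+w^4)$, we have
$$3w_x^2+3w^4+8\kappa w^3\ge w_x^2+w^4-8\kappa^2w^2\ge\tfrac13u^2-12\kappa^2w^2.$$
Together with (6.5), this gives (3.3). ∎

We record two consequences. From now on $C_0$ is a sufficiently large absolute constant.

First take $\varphi=e^{\gamma x}$ with $\kappa\gamma\ge C_0K^2$. As $g^2\le2\sigma_0^2+2K^2u^2$, the part of the noise term involving $u$ is absorbed by the left-hand side of (3.3). For a stopping time $\theta\le T\wedge\tau_\kappa$, Lemma 6.4 then gives
$$\gamma\,\mathbb E\int_0^\theta\!\!\int e^{\gamma x}u^2+\sup_{a>0}\,a\,\mathbb P\Big(\sup_{t\le\theta}\int e^{\gamma x}w^2\ge a\Big)\le Ce^{13\kappa^2\gamma T}\int e^{\gamma x}\big(w(0)^2+T\sigma_0^2\big).\tag{3.4}$$

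Next take $\vartheta_R(x)=(1+e^{-x/R})^{-1}$ with $R\ge1$. By (3.3), and by (6.3) with $m=\vartheta_R'$,
$$\int_0^t\!\!\int\vartheta_R'u^2\le C\Big(\|w(0)\|^2+\frac{Y(t)}\kappa+\frac{\kappa^2}R\int_0^t\|w\|^2\Big)+3M_{\vartheta_R}(t),\tag{3.5}$$
$$\|w\|^4_{L^\infty(-R,R)}\le CR\,\|w\|^2\int\vartheta_R'u^2.\tag{3.6}$$

### 3.3 Estimates independent of $\epsilon$

For $R\ge1$ let $\varphi_R(x)=\frac\pi2+\arctan(x/R)$, so that $\varphi_R'=R/(R^2+x^2)$. Both $\varphi_R$ and $\varphi_R'$ are $1$-moderate.

**Lemma 3.3.** *There exist $t_*\in(0,1]$, $\kappa_*$ and $C_*$, depending only on $K_1$ and $\|\sigma_0\|$, with the following property. Let $u$ solve (3.1), let $\kappa\ge\kappa_*$, and let $t_0$ be a bounded stopping time with $\|u(t_0)\|^2_{(\kappa)}\le\kappa/128$. Set*
$$t_1=(t_0+t_*)\wedge\inf\{t\ge t_0:\|u(t)\|^2_{(\kappa)}=\kappa/8\}.$$
*Then*
$$\mathbb P(t_1<t_0+t_*\mid\mathcal F_{t_0})\le\tfrac12,\qquad\mathbb E\big(Y(t_1)-Y(t_0)\mid\mathcal F_{t_0}\big)\le C_*\kappa^2.$$

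**Proof.** All expectations below are conditional on $\mathcal F_{t_0}$. Put $y=\mathbb E(Y(t_1)-Y(t_0))$, which is finite by Lemma 3.1. Let $R=\kappa t_*^{2/3}$; we choose $\kappa_*$ after $t_*$, so that $R\ge1$. From (3.3) and $\|w\|^2\le\kappa/4$,
$$\mathbb E\int_{t_0}^{t_1}\!\!\int\varphi_R'u^2\le C\Big(\kappa+\frac{\kappa^3t_*}R+\frac y\kappa\Big).\tag{3.7}$$

Let $\chi$ be a smooth cutoff equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and set $\zeta(x)=\varphi_1(x)\chi(x/R)$. Then
$$\zeta'\ge\langle x\rangle^{-2}-C\varphi_R',\qquad\|\zeta\|_{H^1}\le C\sqrt R,\qquad\|\zeta'''\|_{H^1}\le C.$$
Testing (3.1) with $\zeta$ gives
$$3\,\mathbb E\int_{t_0}^{t_1}(u^2,\zeta')=\mathbb E\big(u(t_0)-u(t_1),\zeta\big)+\mathbb E\int_{t_0}^{t_1}(u,\zeta''').$$
On $[t_0,t_1]$ we have $|(u,f)|\le C\kappa^{3/2}\|f\|_{H^1}$. Hence the right-hand side is at most $C\kappa^{3/2}R^{1/2}$.

By (2.1), $\|g\|^2\le2\|\sigma_0\|^2+2K_1^2\int\langle x\rangle^{-2}u^2$. Combining these bounds with (3.7), we find
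$$y\le C_1\Big(\kappa^{3/2}R^{1/2}+\kappa+\frac{\kappa^3t_*}R+\frac y\kappa\Big),$$
where $C_1$ depends only on $K_1$ and $\|\sigma_0\|$. By the choice of $R$, each of the first three terms in parentheses is at most $\kappa^2t_*^{1/3}$. Thus, for $\kappa\ge2C_1$,
$$y\le6C_1\kappa^2t_*^{1/3}.$$

By (6.1), $\|w(t_0)\|^2\le\kappa/72$. Using (3.3) with $\varphi=1$, we obtain
$$\mathbb E\|w(t_1)\|^2\le\frac\kappa{72}+\frac{Cy}\kappa\le\frac\kappa{36}$$
if $t_*$ is small. On the event $t_1<t_0+t_*$, (6.1) gives $\|w(t_1)\|^2\ge2\kappa/25$. This event therefore has probability at most $25/72$. ∎

**Proposition 3.1.** *For every $T$, $\ \lim_{L\to\infty}\sup_\epsilon\mathbb P(Y^\epsilon(T)\ge L)=0$.*

**Proof.** Choose $\kappa_0\ge\kappa_*$ with $\|u_0\|^2_{(\kappa_0)}\le\kappa_0/128$. The same bound holds for $J_\epsilon u_0$. Set $\kappa_j=16^j\kappa_0$ and $t_0=0$, and obtain $t_{j+1}$ from $t_j$ by Lemma 3.3 at level $\kappa_j$. The construction can be continued because
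$$\|u(t_{j+1})\|^2_{(\kappa_{j+1})}\le\kappa_j/8=\kappa_{j+1}/128.$$
The lemma gives
$$\mathbb Ee^{-t_k}\le\Big(\frac{1+e^{-t_*}}2\Big)^k,\qquad\mathbb EY(t_k)\le C_*\sum_{j<k}\kappa_j^2.$$
We first choose $k$ so that $\mathbb P(t_k<T)$ is small, and then choose $L$. ∎

## 4 Passage to the limit as $\epsilon\to0$

**Theorem 4.1.** *Assume (2.1) and (2.2). Then (1.1) has a global admissible pathwise solution $u$, and any two admissible solutions are indistinguishable. For every $T$ and every choice of mollifiers,*
$$\sup_{t\le T}\|u^\epsilon-u\|_{H^{-1}}^2+\int_0^T\!\!\int\langle x\rangle^{-2}(u^\epsilon-u)^2\longrightarrow0\quad\text{in probability as }\epsilon\to0.$$

### 4.1 Energy inequality for the difference of two solutions

Let $u$ and $\tilde u$ be regularized or admissible solutions driven by the same $W$. Their coefficients $\sigma$ and $\tilde\sigma$ may differ, but both are $K$-Lipschitz, and their parameters satisfy $\epsilon,\tilde\epsilon\le1/\kappa$. Let $0<\beta\le\kappa/2$ with $\kappa\beta\ge C_0K^2$, and suppose that $e^{3\beta x/2}$ is a weight for both solutions. Put
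$$v=w-\tilde w,\qquad p=u-\tilde u,\qquad\varphi=e^{\beta x},\qquad D=\int\varphi v^2.$$

**Proposition 4.1.** *For every $R\ge1$, on $[0,\tau_\kappa\wedge\tilde\tau_\kappa]$,*
$$dD+c_*\beta\int\varphi p^2\,dt\le D\,dA+dH+dM.\tag{4.1}$$
*Here $c_*>0$ is absolute, $M$ is a local martingale, $A(0)=H(0)=0$, and*
$$A'=\frac C\beta\Big(\kappa^4+\|w\|^4_{L^\infty(-R,R)}+\|\tilde w\|^4_{L^\infty(-R,R)}\Big)+\frac C{\kappa^2}\big(\|g\|^2+\|\tilde g\|^2\big),$$
$$\begin{aligned}H'={}&\frac{C\kappa^2}\beta\,e^{-\beta R/2}\int\big(e^{\beta x/2}+e^{3\beta x/2}\big)(u^2+\tilde u^2)\\&+C\int\varphi\,|\sigma(\cdot,\tilde u)-\tilde\sigma(\cdot,\tilde u)|^2+C(\epsilon+\tilde\epsilon)\int\varphi\tilde g^2.\end{aligned}$$

**Proof.** The difference solves the linear equation
$$dv+v_{xxx}\,dt=\big[(av)_x-(T_wb-T_{\tilde w}\tilde b)\big]dt+(B-\tilde B)\,dW,$$
with $a=2(w^2+w\tilde w+\tilde w^2)+6\kappa(w+\tilde w)$. Set $q(x)=\sum_i((B-\tilde B)e_i)(x)^2$. Lemma 6.3 yields
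$$dD+3\beta\!\int\!\varphi v_x^2\,dt=\Big[\beta^3D-2\!\int\! av(\varphi v)_x-2\!\int\!\varphi v\,(T_wb-T_{\tilde w}\tilde b)+\int\!\varphi q\Big]dt+dM.\tag{4.2}$$

*The nonlinear term.* By Young's inequality,
$$-2\int av(\varphi v)_x\le\beta\int\varphi v_x^2+\beta^3D+\frac2\beta\int\varphi a^2v^2.$$
On $[-R,R]$ we use $a^2\le C(\kappa^4+w^4+\tilde w^4)$, and the resulting term is bounded by $A'D$. For $|x|>R$ we use
$$\varphi\le e^{-\beta R/2}\big(e^{\beta x/2}+e^{3\beta x/2}\big),\qquad a^2v^2\le C\big(w^6+\tilde w^6+\kappa^2w^4+\kappa^2\tilde w^4\big).$$
By (6.3), this part is bounded by the first term of $H'$.

*The noise terms.* By (6.6), (6.7) and Young's inequality, the last two terms in the bracket of (4.2) are together at most
$$\frac{CK^2}\kappa\int\varphi p^2+\frac C{\kappa^2}\big(\|g\|^2+\|\tilde g\|^2\big)D,$$
plus the last two terms of $H'$.

*Absorption.* We have $p=v_x+(2\kappa+w+\tilde w)v$ and $\|w+\tilde w\|^2\le\kappa$. Agmon's inequality gives
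$$\|\sqrt\varphi\,v\|^2_{L^\infty}\le C\sqrt D\,\big(\|\sqrt\varphi\,v_x\|+\kappa\sqrt D\big).$$
Consequently
$$\int\varphi p^2\le C\int\varphi v_x^2+C\kappa^2D.$$
The remaining dissipation $2\beta\int\varphi v_x^2$ thus controls a multiple of $\beta\int\varphi p^2$, up to $C\beta\kappa^2D$. Since $\kappa\beta\ge C_0K^2$, it absorbs the term containing $K^2/\kappa$. Finally $\beta^3\le\beta\kappa^2\le\kappa^4/\beta$, and (4.1) follows. ∎

### 4.2 Convergence and pathwise uniqueness

We consider the family of all regularized solutions. To prove uniqueness at the same time, we add to it an arbitrary admissible solution, if there is one, and assign it the parameter $\epsilon=0$.

Fix $T$ and a small $\eta\in(0,1)$. By Proposition 3.1 and (2.5), there is $L$ such that $\mathbb P(Y(T)\ge L)\le\eta$ for every member of the family. Choose $\kappa\ge13$ so large that
$$\kappa\lambda\ge2C_0K^2,\qquad\|w(0)\|^2+L/\kappa\le\eta^2$$
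for every member. Define
$$\theta=T\wedge\inf\{t:Y(t)=L\}\wedge\inf\{t:\|w(t)\|^2=\eta\}.$$
By (6.1), $\theta\le\tau_\kappa$. We claim that
$$\mathbb P(\theta<T)\le C\eta.\tag{4.3}$$
For regularized solutions this follows from (3.3) with $\varphi=1$ and Lemma 6.4. For the admissible solution it holds after increasing $\kappa$, since its path on $[0,T]$ is compact in $H^{-1}$.

For $R\ge\max(1,\kappa^2T/\eta)$, (3.5) gives $\mathbb E\int_0^\theta\int\vartheta_R'u^2\le C\eta^2$. By (3.6),
$$\mathbb P\Big(\int_0^\theta\|w\|^4_{L^\infty(-R,R)}\,dt\ge\eta^2R\Big)\le C\eta.\tag{4.4}$$

We now apply Proposition 4.1, with $\beta=\lambda$, to two members $u,\tilde u$ of the family with $\epsilon,\tilde\epsilon\le1/\kappa$. Below, $C'$ denotes constants independent of $\epsilon$, $\tilde\epsilon$ and $R$.

By (4.3) and (4.4), outside an event of probability $C\eta$ we have $\theta=\tilde\theta=T$ and
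$$A(T)\le C'+C\eta^2R/\lambda\le\lambda R/4,$$
provided that $\eta$ is small in terms of $\lambda$ and $R$ is large. By (3.4) and (6.2),
$$\mathbb EH(\theta\wedge\tilde\theta)\le C'\big(e^{-\lambda R/2}+\epsilon+\tilde\epsilon\big).$$
Lemma 6.4 shows that, with probability at least $1-C\eta$,
$$\sup_{t\le T}D+c_*\lambda\int_0^T\!\!\int e^{\lambda x}p^2\le\frac{e^{\lambda R/4}}\eta\Big(D(0)+C'\big(e^{-\lambda R/2}+\epsilon+\tilde\epsilon\big)\Big).\tag{4.5}$$

By (2.2) and (6.2), $D(0)\to0$ as $\epsilon,\tilde\epsilon\to0$. We let first $\epsilon,\tilde\epsilon\to0$, then $R\to\infty$, and finally $\eta\to0$. Using (6.2), we conclude that $e^{\lambda x/2}u^\epsilon$ is Cauchy in probability in
$$\mathcal C([0,T];H^{-1})\cap L^2(0,T;L^2).$$
The same argument shows that any admissible solution is the limit of $u^\epsilon$. This proves uniqueness.

### 4.3 Estimates at infinity and identification of the limit

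We keep $\eta$, $L$, $\kappa$ and $\theta$ as above and consider only regularized solutions. For $\kappa'\ge\kappa$ we have $\theta\le\tau_{\kappa'}$. Applying (3.3) at level $\kappa'$ with the weight $\varphi_R$, we get
$$\mathbb E\int_0^\theta\!\!\int\varphi_R'u^2\le C\Big(\|u_0\|^2_{(\kappa')}+\frac L{\kappa'}\Big)+\frac{C_{\kappa'}T}R.$$
Letting $R\to\infty$ and then $\kappa'\to\infty$ gives
$$\lim_{R\to\infty}\sup_\epsilon\,\mathbb E\int_0^\theta\!\!\int\varphi_R'u^2=0.\tag{4.6}$$
Since $\langle x\rangle^{-2}\le2\varphi_R'$ for $|x|\ge R$, (4.5) and (4.6) show that $\langle x\rangle^{-1}u^\epsilon$ is Cauchy in probability in $L^2(0,T;L^2)$.

Next we use (3.2) at level $\kappa$ with the $1$-moderate weight
$$\psi_R=\frac1R+\frac{x^2}{R^2+x^2},\qquad|\psi_R'|+|\psi_R'''|\le C\varphi_R'.$$
By (6.3), (6.5) and (2.1), the drift of $\int\psi_Rw^2$ is at most
$$C(1+K_1^2)\int\varphi_R'u^2+\frac CR\|g\|^2+C\int\frac{x^2\sigma_0^2}{R^2+x^2}.$$
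The initial values $w^\epsilon(0)$ form a precompact subset of $L^2$. Hence (4.6) and Lemma 6.4 imply that
$$\sup_{t\le\theta}\int_{|x|>R}w^2\longrightarrow0\quad\text{in probability as }R\to\infty,$$
uniformly in $\epsilon$. Together with (4.5) and (6.2), this shows that $u^\epsilon$ is Cauchy in probability in $\mathcal C([0,T];H^{-1})$.

Let $u$ be the limit. It is adapted, and it satisfies (2.5) by (3.4) with $\gamma=2\lambda$, (4.3) and Fatou's lemma. In probability,
$$(u^\epsilon)^2\to u^2\ \text{ in }L^1(0,T;L^1_{\rm loc}),\qquad g^\epsilon\to g\ \text{ in }L^2(0,T;L^2).$$
We can therefore pass to the limit in (3.1) and obtain (2.6).

It remains to check admissibility. Fix any $\kappa$ with $\tau_\kappa>0$. Since $1/\sqrt8<3/8$, with probability tending to one the process $w^\epsilon$ is defined and solves (2.4) on $[0,\tau_\kappa\wedge T]$. On this interval $w^\epsilon\to w$ uniformly in $L^2$. By (6.3), $w^\epsilon$ is bounded in probability in $L^6$, locally in space and time, so the nonlinear terms converge in distributions. By (6.6) and (6.7) with $m=1$, the operators $B^\epsilon$ converge in the Hilbert-Schmidt norm in $L^2_t$, and $T_{w^\epsilon}b^\epsilon$ converges in $L^1_tL^2_x$. Thus $w$ satisfies (2.4), and the proof of Theorem 4.1 is complete. ∎

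## 5 White noise on the whole line

We now consider the translation-invariant equation
$$du+(u_{xxx}-6uu_x)\,dt=\sigma(u)\,dW(t),\qquad u(0)=u_0.\tag{5.1}$$
Let $\chi_n$ be measurable functions with $\mathbf 1_{[-n,n]}\le\chi_n\le\mathbf 1_{[-2n,2n]}$.

**Theorem 5.1.** *There is an absolute constant $c>0$ with the following property. Let $\sigma:\mathbb R\to\mathbb R$ be Lipschitz, with $\sigma(0)=0$ and $0<S:=\sup|\sigma|<\infty$. Let $u_0\in H^{-1}$ have support bounded from above, and set $T=c/S$. Let $u^n$ be the solution given by Theorem 4.1 for the coefficient $\chi_n(x)\sigma(u)$.*

*Then $u^n$ converges in probability in*
$$\mathcal C([0,T];H^{-1}_{\rm loc})\cap L^2(0,T;L^2_{\rm loc}).$$
*The limit is adapted, does not depend on the cutoffs, and solves (5.1) on $[0,T]$ in the sense of (2.6).*

**Proof.** Let $K$ be the Lipschitz constant of $\sigma$, and suppose that $\operatorname{supp}u_0\subset(-\infty,x_0]$ with $x_0\ge0$. Let $n$ be large. Consider two cutoffs lying between $\mathbf 1_{[-n,n]}$ and $\mathbf 1_{[-4n,4n]}$, and the corresponding regularized solutions $u,\tilde u$, with the same small $\epsilon\le1/\kappa$. We choose
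$$\kappa=\sqrt{nS},\qquad\beta=\kappa/2,\qquad R=n,\qquad\theta=T\wedge\tau_\kappa\wedge\tilde\tau_\kappa .$$
Then
$$\kappa^2T=cn,\qquad Y(T),\ \tilde Y(T)\le8nS^2T=8c\kappa^2.$$
By Lemma 3.1(ii), $e^{\gamma x}$ is a weight for every $\gamma\in(0,\kappa]$.

*Bound on $A$.* By (6.5), the operator norm of $B$ is at most $CS/\kappa$. For $\varphi=1$ and $\varphi=\vartheta_n$ we thus have
$$\langle M_\varphi\rangle_\theta\le CS^2T/\kappa\le C\sqrt{S/n}.$$
By Doob's inequality, outside an event of probability $C\sqrt{S/n}$ these martingales, for both solutions, stay bounded by $1$. On the remaining event, (3.3) and (3.5) give, for large $n$,
$$\sup_{t\le\theta}\|w\|^2+\int_0^\theta\!\!\int\vartheta_n'u^2\le Cc\kappa,$$
and the same for $\tilde w$. If $c$ is small, (6.1) then forces $\theta=T$. By (3.6),
$$A(T)\le\frac C\beta\big(\kappa^4T+c^2\kappa^2n\big)+Cc\le Cc\,\beta n\le\frac{\beta n}8.\tag{5.2}$$

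*Bound on $H$.* The two coefficients agree on $[-n,n]$, and $|\sigma(\tilde u)|\le K|\tilde u|$. Hence the second term of $H'$ is at most
$$CK^2e^{-\beta n/2}\int\big(e^{\beta x/2}+e^{3\beta x/2}\big)\tilde u^2.$$
For $\gamma\le3\beta/2$, the support condition and (6.2) give
$$\int e^{\gamma x}w(0)^2\le Ce^{\gamma(x_0+1)}\|u_0\|^2_{(\kappa)}.$$
Moreover $13\kappa^2\gamma T\le20c\beta n$. We take $c\le1/200$. By (3.4), for large $n$ and sufficiently small $\epsilon$,
$$\mathbb EH(\theta)\le e^{-3\beta n/8}.\tag{5.3}$$

*Conclusion.* Here $D(0)=0$. By (4.1), (5.2), (5.3) and Lemma 6.4,
$$\sup_{t\le T}D+c_*\beta\int_0^T\!\!\int e^{\beta x}p^2\le e^{-\beta n/8}$$
outside an event of probability $C_Sn^{-1/2}$.

Fix $\zeta\in C_c^\infty$. By (6.2), passing from these weighted norms to the norms of $\zeta p$ costs a factor at most $e^{C_\zeta\kappa}$. We let $\epsilon\to0$, using Theorem 4.1. For large $n$ and $n\le n'\le2n$, we obtain
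$$\mathbb P\Big(\sup_{t\le T}\|\zeta(u^n-u^{n'})\|^2_{H^{-1}}+\int_0^T\|\zeta(u^n-u^{n'})\|^2dt>n^{-2}\Big)\le C_Sn^{-1/2}.$$
This holds for arbitrary choices of the two cutoffs.

By the Borel-Cantelli lemma, $u^{2^k}$ converges almost surely. Comparing $u^n$ with $u^{2^k}$ for $n\le2^k\le2n$ gives convergence of the full sequence in probability, and independence of the cutoffs. Convergence in $L^2(0,T;L^2_{\rm loc})$ allows us to pass to the limit in every term of (2.6). ∎

**Remark 5.1.** We do not prove that the solution of Theorem 5.1 continues beyond $c/S$, and we do not treat (5.1) for unbounded $\sigma$. That solution is characterized as a limit. The uniqueness in Theorem 4.1 is among admissible solutions, not among all solutions of (2.6).

## 6 Appendix

### 6.1 Properties of the Miura transformation

**Lemma 6.1.** *Let $\kappa\ge1$.*

*(i) If $\|u\|_{(\kappa)}<\frac38\sqrt\kappa$, then (2.3) has a unique solution, and*
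$$\tfrac34\|w\|\le\|u\|_{(\kappa)}\le\tfrac54\|w\|.\tag{6.1}$$
*The map $\Phi_\kappa$ is smooth into $L^2$, with $D\Phi_\kappa h=T_wh$ and $D^2\Phi_\kappa(h,h)=-2T_w((T_wh)^2)$.*

*(ii) For two such functions and $0\le\gamma\le\kappa$,*
$$C^{-1}\|e^{\gamma x/2}(w-\tilde w)\|\le\|e^{\gamma x/2}(u-\tilde u)\|_{(\kappa)}\le C\|e^{\gamma x/2}(w-\tilde w)\|.\tag{6.2}$$

*(iii) If $m$ is $\kappa$-moderate and $\int mu^2<\infty$, then*
$$\int m\big(w_x^2+\kappa^2w^2+w^4+\kappa^{-2}w^6\big)\le C\int mu^2,\qquad\sup_x\,mw^4\le C\|w\|^2\int mu^2.\tag{6.3}$$

**Proof.** We have $\|f\|_{(\kappa)}\le\|f\|_{L^1}/(2\sqrt\kappa)$ and $\|f\|_{(\kappa)}\le\|f\|/(2\kappa)$. Hence $w\mapsto(\partial_x+2\kappa)^{-1}(u-w^2)$ is a $\frac12$-contraction of the ball $\|w\|\le\sqrt\kappa/2$. On that ball $\|w^2\|_{(\kappa)}\le\|w\|/4$, which gives (6.1). Smoothness follows from the implicit function theorem, and the derivatives are found by differentiating (2.3).

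For (ii), let $v=w-\tilde w$ and $\rho=\min(e^{\gamma x/2},n)$. Then
$$\rho(u-\tilde u)=(\partial_x+2\kappa)(\rho v)+(w+\tilde w-\rho'/\rho)\rho v,$$
and the last term has $\|\cdot\|_{(\kappa)}$ norm at most $\frac34\|\rho v\|$. By duality, multiplication by a Lipschitz function $h$ has norm at most $\|h\|_{L^\infty}+\|h'\|_{L^\infty}/(2\kappa)$ for $\|\cdot\|_{(\kappa)}$. We apply this to $h=\rho e^{-\gamma x/2}$ and let $n\to\infty$.

For (iii), note that for $y<x$,
$$2\Big|\int_y^xw\Big|\le\sqrt{\kappa(x-y)}\le\frac{\kappa(x-y)+1}2.\tag{6.4}$$
Solving (2.3) as a linear equation with coefficient $2\kappa+w$, we find
$$|w(x)|\le2\int_{-\infty}^xe^{-3\kappa(x-y)/2}|u(y)|\,dy.$$
It follows that
$$\kappa^2\int mw^2+\kappa\sup_x mw^2\le C\int mu^2.$$
Since $\|w\|^2\le\kappa/4$, this bounds $\int mw^4$, and then (2.3) bounds $\int mw_x^2$. Finally,
$$\|(\sqrt m\,w^2)_x\|_{L^1}\le\|w\|\big(2\|\sqrt m\,w_x\|+\kappa\|\sqrt m\,w\|\big).$$
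This gives the bound on $\sup mw^4$, and hence the bound on $\int mw^6$. ∎

### 6.2 Properties of the noise terms

**Lemma 6.2.** *Let $\|w\|^2\le\kappa/4$ and let $m$ be $\min(\kappa,1/\epsilon)$-moderate. Then*
$$\begin{gathered}\|b\|_{L^\infty}\le C\|g\|^2,\qquad\|B\|_{L^2\to L^2}\le\frac C\kappa\|g\|_{L^\infty},\\ \int mb+\int m|w|\,T_wb\le\frac C\kappa\int mg^2,\qquad\|\sqrt m\,T_wb\|\le\frac C\kappa\|g\|\,\|\sqrt m\,g\|.\end{gathered}\tag{6.5}$$
*Let $(\tilde w,\tilde g,\tilde\epsilon)$ be a second such triple, with $\epsilon,\tilde\epsilon\le1/\kappa$. Put $v=w-\tilde w$ and $q=\sum_i((B-\tilde B)e_i)^2$. Then*
$$\int mq\le\frac C\kappa\int m(g-\tilde g)^2+C(\epsilon+\tilde\epsilon)\int m\tilde g^2+\frac C{\kappa^2}\|\tilde g\|^2\int mv^2,\tag{6.6}$$
$$\|\sqrt m\,(T_wb-T_{\tilde w}\tilde b)\|\le\frac C\kappa\big(\|g\|+\|\tilde g\|\big)\Big(\int mq\Big)^{1/2}+\frac C{\kappa^2}\|\tilde g\|^2\|\sqrt m\,v\|.\tag{6.7}$$

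**Proof.** The kernel of $T_w$ is
$$k(x,y)=\mathbf 1_{y<x}\exp\Big(-2\kappa(x-y)-2\int_y^xw\Big),$$
and $k(x,y)\le2e^{-3\kappa|x-y|/2}$ by (6.4). Thus $T_w$ has norm at most $C/\kappa$ on $L^2(m\,dx)$ and on $L^\infty$.

Let $j$ be the probability measure defining $J_\epsilon$. The kernel of $B$ is $g(y)\int k(x,y+z)\,j(dz)$, so Jensen's inequality gives
$$b(x)\le4\iint e^{-3\kappa|x-y-z|}g(y)^2\,j(dz)\,dy.$$
This yields the bounds on $\|b\|_{L^\infty}$ and $\int mb$. The bound on $\|\sqrt m\,T_wb\|$ follows from these two. The remaining integral in (6.5) is controlled by
$$\int m(x)|w(x)|k(x,y)\,dx\le2\kappa^{-1/2}\|w\|\,m(y)\le m(y).$$

Since $T_w-T_{\tilde w}=-2T_wvT_{\tilde w}$, we have
$$(B-\tilde B)h=T_wJ_\epsilon\big((g-\tilde g)h\big)+T_w(J_\epsilon-J_{\tilde\epsilon})(\tilde gh)-2T_w(v\tilde Bh).$$
The first and third terms are estimated as above. For the second, let $0<z\le1/\kappa$. When $x>y+z$, the ratio $k(x,y)/k(x,y+z)$ differs from $1$ by at most $C\sqrt{\kappa z}$. The interval $y<x<y+z$ has length $z$. The case $z<0$ is symmetric, and therefore
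$$\int m(x)\,|k(x,y+z)-k(x,y)|^2dx\le C|z|\,m(y).$$
This proves (6.6).

Finally, $|b-\tilde b|\le\sqrt q\,(\sqrt b+\sqrt{\tilde b})$ and
$$T_wb-T_{\tilde w}\tilde b=T_w(b-\tilde b)-2T_w(v\,T_{\tilde w}\tilde b).$$
These two facts give (6.7). ∎

### 6.3 Energy identity for the linear equation

The next lemma plays the role of the linear energy inequality of [GTW13].

**Lemma 6.3.** *Let $m$ be moderate. Let $v$ be an adapted process, continuous in $L^2$, that satisfies*
$$dv+v_{xxx}\,dt=(F_x+G)\,dt+B\,dW$$
*in distributions. Assume that, almost surely,*
$$\sqrt m\,v\in L^\infty_tL^2_x\cap L^2_tH^1_x,\qquad\sqrt m\,F\in L^2_tL^2_x,\qquad\sqrt m\,G\in L^1_tL^2_x,$$
*and that the Hilbert-Schmidt norm of $\sqrt m\,B$ is in $L^2_t$. If $\varphi$ and its first three derivatives are bounded by a multiple of $m$, then*
$$d\!\int\!\varphi v^2=\int\Big[-3\varphi'v_x^2+\varphi'''v^2-2F(\varphi v)_x+2\varphi vG+\varphi\sum_i(Be_i)^2\Big]dt+2(\varphi v,B\,dW).$$

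**Proof.** Suppose first that $\varphi$ has compact support. We convolve the equation in $x$ with a mollifier, apply the Itô formula, and integrate by parts. This gives the identity for the mollified quantities. Each factor $v$ carries at most one derivative, so the assumptions allow us to remove the mollifier. In general, we multiply $\varphi$ by a cutoff at scale $n$ and let $n\to\infty$ by dominated convergence. The stochastic integrals converge in probability at both steps. ∎

### 6.4 The stochastic Gronwall lemma

We use the following elementary form of the stochastic Gronwall lemmas of [GZ09] and [GTW13].

**Lemma 6.4.** *Let $X\ge0$ be continuous and adapted. Let $A,V,H$ be continuous, adapted and nondecreasing, with initial value zero, and let $M$ be a continuous local martingale. Assume that*
$$dX+dV\le X\,dA+dH+dM.$$
*Then $Z=e^{-A}(X+V)$ satisfies, for every bounded stopping time $\theta$ and every $a>0$,*
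$$\mathbb EZ(\theta)\le\mathbb E\big(X(0)+H(\theta)\big),\qquad\mathbb P\Big(\sup_{t\le\theta}Z\ge a\Big)\le\frac1a\,\mathbb E\big(X(0)+H(\theta)\big).$$

**Proof.** We have $dZ\le dH+e^{-A}dM$. Localization and Fatou's lemma give the first bound. The second follows by applying the first at the minimum of $\theta$ and the first time that $Z\ge a$. ∎

## References

[BD98] A. de Bouard, A. Debussche, On the stochastic Korteweg-de Vries equation, *J. Funct. Anal.* 154 (1998).

[BD07] A. de Bouard, A. Debussche, The Korteweg-de Vries equation with multiplicative homogeneous noise, in *Stochastic Differential Equations: Theory and Applications*, World Scientific, 2007.

[BDT99] A. de Bouard, A. Debussche, Y. Tsutsumi, White noise driven Korteweg-de Vries equation, *J. Funct. Anal.* 169 (1999).

[BK15] T. Buckmaster, H. Koch, The Korteweg-de Vries equation at $H^{-1}$ regularity, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 32 (2015).

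[BS75] J. L. Bona, R. Smith, The initial-value problem for the Korteweg-de Vries equation, *Philos. Trans. Roy. Soc. London A* 278 (1975).

[CDGG26] J. Chen, Z. Dong, F. Gu, B. Guo, A sharper bilinear estimate and the global well-posedness of multiplicative stochastic Korteweg-de Vries equations in $H^s(\mathbb R)$, $s\in\mathbb N^+$, arXiv:2611.35637.

[CG26] J. Chen, F. Gu, The well-posedness of stochastic Korteweg-de Vries equations revisited, arXiv:2606.31155.

[CGLLO26] A. Chapouto, M. Gubinelli, G. Li, J. Li, T. Oh, Nonlinear PDEs with modulated dispersion III: multiplicative noises, arXiv:2607.08385.

[CKV24] A. Chapouto, R. Killip, M. Vişan, Bounded solutions of KdV: uniqueness and the loss of almost periodicity, *Duke Math. J.* 173 (2024).

[DZ92] G. Da Prato, J. Zabczyk, *Stochastic Equations in Infinite Dimensions*, Cambridge University Press, 1992.

[GT89] J. Ginibre, Y. Tsutsumi, Uniqueness of solutions for the generalized Korteweg-de Vries equation, *SIAM J. Math. Anal.* 20 (1989).

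[GTW13] N. Glatt-Holtz, R. Temam, C. Wang, Martingale and pathwise solutions to the stochastic Zakharov-Kuznetsov equation with multiplicative noise, arXiv preprint, July 2013.

[GZ09] N. Glatt-Holtz, M. Ziane, Strong pathwise solutions of the stochastic Navier-Stokes system, *Adv. Differential Equations* 14 (2009).

[Ka83] T. Kato, On the Cauchy problem for the (generalized) Korteweg-de Vries equation, *Adv. Math. Suppl. Stud.* 8 (1983).

[KPST05] T. Kappeler, P. Perry, M. Shubin, P. Topalov, The Miura map on the line, *Int. Math. Res. Not.* (2005).

[KV19] R. Killip, M. Vişan, KdV is well-posed in $H^{-1}$, *Ann. of Math.* 190 (2019).

[Mi68] R. M. Miura, Korteweg-de Vries equation and generalizations. I, *J. Math. Phys.* 9 (1968).

[Mu91] C. Mueller, Long time existence for the heat equation with a noise term, *Probab. Theory Related Fields* 90 (1991).

[Oh09] T. Oh, Periodic stochastic Korteweg-de Vries equation with additive space-time white noise, *Anal. PDE* 2 (2009).

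[OQS24] T. Oh, J. Quastel, P. Sosoe, Global dynamics for the stochastic KdV equation with white noise as initial data, *Trans. Amer. Math. Soc. Ser. B* 11 (2024).

[Ou26] Z. Ouyang, Unconditional uniqueness of KdV and mKdV Green solutions at low regularity, arXiv:2611.09885.
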